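\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Dispersion on the Complete Graph Outside the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dispersion process of Cooper, McDowell, Radzik, Rivera and Shiraga, $M$ particles start on a common vertex, and in each round every particle that is not alone jumps to a random neighbour. On the complete graph with $n$ vertices, the time until all particles are alone has a phase transition at $M=n/2$. Its limit law is known in the critical window $M=n/2+O(\sqrt n)$. Outside the window, the available estimates leave a constant factor open, which on the supercritical side sits in the exponent.

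We determine the limit law for all remaining $M\le n$. Below the window it is a discretised Gumbel law with explicit centring, and above the window it is exponential. For $M=(1+\eps)n/2$ we find the mean up to a factor $1+o(1)$ whenever $n^{-1/2}\ll\eps\ll1$, and its exponential growth rate for every fixed $\eps\in(0,1]$. We also prove the conjecture of De Ambroggio, Makai and Panagiotou that the dispersion time is stochastically increasing in $M$.
\end{abstract}

\section{Introduction}

The \emph{dispersion process} of Cooper, McDowell, Radzik, Rivera and Shiraga~\cite{CMRRS} starts with $M\ge2$ particles on one vertex of a graph. A particle is \emph{happy} when it has its vertex to itself, and \emph{unhappy} otherwise. In each step the happy particles rest, while the unhappy ones jump independently to uniformly random neighbours. The \emph{dispersion time} is the number of steps needed to make all particles happy.

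Let $T_{n,M}$ be the dispersion time on the complete graph with $n$ vertices and a loop at each vertex, and write $M=(1+\eps)n/2$. It was shown in~\cite{CMRRS} that $T_{n,M}$ is at most logarithmic for fixed $\eps<0$ and at least exponential for fixed $\eps>0$. De Ambroggio, Makai and Panagiotou~\cite{DMP} proved tail bounds for $\eps=o(1)$. These give $T_{n,M}=\Theta(\sqrt n)$ in probability in the critical window $|\eps|=O(n^{-1/2})$, and
\begin{equation}\label{eq:old}
T_{n,M}=\Theta\big(|\eps|^{-1}\ln(\eps^2n)\big)\ \text{ if }\eps\sqrt n\to-\infty,\qquad
\ln T_{n,M}=\Theta\big(\eps^2n+\ln\eps^{-1}\big)\ \text{ if }\eps\sqrt n\to\infty .
\end{equation}
Together with Steibel~\cite{DMPS} they then showed that, inside the window, $T_{n,M}/\sqrt n$ converges to the absorption time of a logistic Feller diffusion. Two problems were left open in~\cite{DMP}: the convergence of $T_{n,M}$ outside the window, and its monotonicity in $M$. We solve both.

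\paragraph{Model \& Results.} We assume $2\le M\le n$, since $T_{n,M}=\infty$ for $M>n$, and set
\[
m\coloneqq M/n,\qquad \mu\coloneqq 2m=1+\eps .
\]
The number $U_t$ of unhappy particles after $t$ steps is a Markov chain on $\{0,\dots,M\}$ with $U_0=M$. To make a step from state $u$, put $M-u$ particles on distinct vertices, add $u$ particles at independent uniform vertices, and count the particles that are not alone. Then $T=T_{n,M}$ is the hitting time of $0$. All limits are as $n\to\infty$, with $M=M(n)$. Define
\begin{equation}\label{eq:f}
f(x)\coloneqq m-e^{-x}(m-mx+x^2),\qquad x_0=m,\ \ x_{t+1}=f(x_t),\qquad q_0=1,\ \ q_{t+1}=\mu q_t(1-q_t/2).
\end{equation}
Our first result covers everything below the window.

\begin{thm}\label{thm:sub}
Suppose that $\eps\sqrt n\to-\infty$. The limit $\kappa=\kappa(\eps)\coloneqq\lim_{t\to\infty}x_tq_t\mu^{-2t}$ exists, and
\[
\sup_{t\in\mathbb N}\Big|\P(T_{n,M}\le t)-\exp\big(-\kappa n\mu^t\big)\Big|\to0 .
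\]
Moreover, $\P(T_{n,M}>t)\le C\kappa n\mu^t$ for all $t\in\mathbb N$, with $C$ absolute. We have $\kappa=\Theta(m\eps^2)$, and $\kappa\sim\frac87\eps^2$ as $\eps\to0$.
\end{thm}

Above the window we need a rate function. Let
\[
a(s,z)\coloneqq e^s-1+z,\qquad b(s,z)\coloneqq e^s-s+sz .
\]
For $0<x\le m$ and $\theta\in\mathbb R$ put
\[
\Lambda(x,\theta)\coloneqq\theta m+\min_{s>0}\Big\{x\ln\frac{x}{es}+(m-x)\ln a(s,e^{-\theta})+(1-m+x)\ln b(s,e^{-\theta})\Big\},
\]
and let $\Lambda(0,\theta)\coloneqq0$ and $L(x,y)\coloneqq\sup_{\theta\le0}\{\theta y-\Lambda(x,\theta)\}$. Finally, with $m=(1+\eps)/2$,
\[
I(\eps)\coloneqq\inf\Big\{\sum_{0\le i<k}L(\xi_i,\xi_{i+1}):\ k\in\mathbb N,\ \xi_0,\dots,\xi_k\in[0,m],\ \xi_0=m,\ \xi_k=0\Big\}.
\]

\begin{thm}\label{thm:super}
Suppose that $\eps\sqrt n\to\infty$. Then $T_{n,M}/\E[T_{n,M}]$ converges in distribution, and with all positive moments, to an exponential random variable with mean one. If $\eps\to\eps_*\in(0,1]$, then $n^{-1}\ln\E[T_{n,M}]\to I(\eps_*)>0$.
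\end{thm}

In the range $\eps=o(1)$ studied in~\cite{DMP} we determine the mean asymptotically. The function $W_\eps$ below does not depend on $n$; it is defined in~\eqref{eq:W}.

\begin{thm}\label{thm:mean}
There are $c,\eps_0>0$ and analytic functions $W_\eps:[\frac13,\frac23]\to\mathbb R$, $0<\eps<\eps_0$, with $W_\eps=\frac12+O(\eps)$ and $\max W_\eps-\min W_\eps\le e^{-c/\eps}$, such that the following holds. If $\eps\to0$ and $\eps\sqrt n\to\infty$, then
\[
\E[T_{n,M}]\sim\frac{\sqrt{7\pi}}{2\eps^2\sqrt n}\left(3\int_{1/3}^{2/3}\exp\Big(-\frac87\eps^2n\,W_\eps(p)\Big)dp\right)^{-1}.
\]
Moreover, $I(\eps)=\frac87\eps^2\min W_\eps=\frac47\eps^2+O(\eps^3)$ for all rational $\eps\in(0,\eps_0)$.
\end{thm}

The last result confirms the conjecture from~\cite{DMP}.

\begin{thm}\label{thm:mono}
For all $n$, all $2\le M\le M'$ and all $t\in\mathbb N_0$ we have $\P(T_{n,M}\ge t)\le\P(T_{n,M'}\ge t)$.
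\end{thm}

Let us compare these statements with~\eqref{eq:old}. If $\eps\to0$ and $\eps\sqrt n\to-\infty$, then Theorem~\ref{thm:sub} says that
\[
T_{n,M}\,\ln\frac1{1+\eps}-\ln\Big(\frac87\eps^2n\Big)
\]
converges to a standard Gumbel variable. On the other side, Theorems~\ref{thm:super} and~\ref{thm:mean} give, in distribution,
\[
\frac{2\eps^2\sqrt n}{\sqrt{7\pi}}\,e^{-nI(\eps)}\,T_{n,M}\to\mathrm{Exp}(1)\qquad\text{if }\ n^{-1/2}\ll\eps\le c/\ln n,
\]
and $I(\eps)$ may be replaced by $\frac47\eps^2$ when $\eps\ll n^{-1/3}$. This agrees with the asymptotics $\frac{\sqrt{7\pi}}8\alpha^{-2}e^{16\alpha^2/7}$, $\alpha\to\infty$, found in~\cite{DMPS} for the mean of the critical limit at $M=n/2+\alpha\sqrt n$. Combined with~\cite{DMPS}, our theorems give the limit law of the normalised dispersion time in every regime.

\paragraph{Directions for Future Research.} When $\eps>0$ stays bounded away from zero, we do not obtain $\E[T_{n,M}]$ up to a factor $1+o(1)$. We obtain its exponential rate, and for $\eps<\eps_0$ the proof of Theorem~\ref{thm:mean} gives it up to a factor $2$. We also do not know whether $W_\eps$ is constant. If it is not, then the power of $n$ in the prefactor changes once $\eps$ is large enough.

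\paragraph{Related Work.} Dispersion has also been analysed on the infinite path~\cite{FP} and on $G(n,1/2)$~\cite{HLM}. Results analogous to ours are known for the logistic birth-and-death process. The Gumbel law throughout its subcritical regime is due to Brightwell, House and Luczak~\cite{BHL}, and we use their plan of a deterministic phase followed by a branching phase. For the supercritical regime see~\cite{AD,Fox,CCM}. Those works exploit the nearest-neighbour structure of birth-and-death chains, which $(U_t)$ does not have.

The variational form of $I$ and the argument in Section~\ref{sec:rate} follow the Freidlin--Wentzell approach~\cite{FW}. The link between escape rates of noisy maps and invariant curves of an area-preserving map appears in the physics literature, see Demaeyer and Gaspard~\cite{DG1,DG2}. That such curves are exponentially close for analytic near-identity maps is a classical phenomenon~\cite{FS}; we prove the case that we need. Recognising an exponential limit by comparing a law with its equilibrium law is also a known idea, see~\cite{PR}.

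\subsection{Main Proof Ideas}

The one-step law of $(U_t)$ has a product-form generating function. A short computation with it shows that the chain is stochastically monotone. This gives Theorem~\ref{thm:mono} and is used throughout. The same formula yields a precise estimate for the Laplace transform of a step.

Below the window, concavity of the mean map prevents relative errors from growing. So $U_t$ follows $nx_t$ for half of its lifetime, after which it can be replaced by a branching process with survival probabilities $q_t$. Above the window we restart the chain whenever it hits $0$, and study the stationary law $\nu$ of the restarted chain. We show that $\E[T]\sim1/\nu(0)$. To compute $\nu(0)$, we test stationarity against an almost harmonic function that comes from one invariant curve of an area-preserving map. The Laplace transform of $\nu$ is governed by a second invariant curve, and $W_\eps'$ measures the gap between the two curves.

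\paragraph{Notation.} We write $\P_u,\E_u,\Var_u$ for the chain started at $u$, and $\cD\varphi(u)\coloneqq\E_u[\varphi(U_1)]-\varphi(u)$. The letters $c,C$ denote positive constants that may change from line to line, and $n$ is assumed to be large in all estimates. Coefficient extraction is written $[s^u]$. A random variable $Z$ is \emph{$v$-sub-Gaussian} if $\E[e^{\xi(Z-\E Z)}]\le e^{v\xi^2/2}$ for all $\xi\in\mathbb R$.

\section{Preliminaries}

We first list some standard tools. We then prove monotonicity, and estimate the moments and the Laplace transform of one step.

\subsection{Standard Tools}

Let $Z$ be a function of independent variables $G_1,\dots,G_u$, and let $Z^{(i)}$ arise by resampling $G_i$. Then
\begin{equation}\label{eq:ES}
\sum_i\Var\big(\E[Z\mid G_i]\big)\le\Var Z\le\frac12\sum_i\E\big[(Z-Z^{(i)})^2\big].
\end{equation}
The left inequality holds by orthogonality, and the right one is the Efron--Stein inequality~\cite[Thm.~3.1]{BLM}.

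If $Z$ is $v$-sub-Gaussian and $0\le\alpha v\le1/4$, then writing $e^{\alpha Z^2}=\E[e^{\sqrt{2\alpha}ZG}\mid Z]$ with an independent standard normal $G$ gives
\begin{equation}\label{eq:sq}
\E\big[e^{\alpha Z^2}\big]\le\exp\big(2\alpha v+\alpha(1+4\alpha v)(\E Z)^2\big).
\end{equation}

We use the G\"artner--Ellis theorem~\cite[Thm.~2.3.6]{DZ} in the following form. Suppose that $n^{-1}\ln\E[e^{\theta Z_n}]$ converges for all real $\theta$ to a finite differentiable function $\Lambda(\theta)$, and let $L(y)=\sup_{\theta\le0}\{\theta y-\Lambda(\theta)\}$. If $y_n\to y$ and $L$ is finite near $y$, then $n^{-1}\ln\P(Z_n\le ny_n)\to-L(y)$.

\subsection{A Generating Function and Monotonicity}

Let $H=M-u$. A vertex with a resting particle holds a happy particle after the step exactly when nothing lands on it. A vacant vertex does so exactly when one particle lands on it. Multiplying the exponential generating functions of the $n$ vertices gives
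\begin{equation}\label{eq:gf}
\E_u\big[z^{M-U_1}\big]=\frac{u!}{n^u}\,[s^u]\,a(s,z)^H\,b(s,z)^{n-H}.
\end{equation}

\begin{lem}\label{lem:mono}
The law of $U_1$ under $\P_u$ is stochastically increasing in $u$, and also in $M$ for fixed $u$.
\end{lem}

\begin{proof}
Adding a resting particle makes no unhappy particle happy, which proves the second claim.

For the first, let $H=M-u\ge1$ and expose one of the jumps under $\P_{u+1}$. With probability $1-(H-1)/n$ the particle lands on a vacant vertex, and the rest of the step is distributed as under $\P_u$. Otherwise it creates a doubly occupied vertex, whose generating function is $e^s$. So the two laws agree if $H=1$, and for $H\ge2$
\[
\E_{u+1}\big[z^{M-U_1}\big]-\E_u\big[z^{M-U_1}\big]=\frac{H-1}{n}\cdot\frac{u!}{n^u}\,[s^u]\,(e^sb-a^2)\,a^{H-2}b^{n-H}.
\]
We have $e^sb-a^2=(1-z)\big((1-s)e^s+a\big)$. Dividing by $1-z$ and extracting the coefficient of $z^j$ yields
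\[
\P_{u+1}(U_1\ge M-j)-\P_u(U_1\ge M-j)=\frac{H-1}{n}\cdot\frac{u!}{n^u}\,[s^uz^j]\,\big((1-s)e^s+a\big)\,a^{H-2}b^{n-H}.
\]
The series $a$ and $b$ have non-negative coefficients. It therefore suffices to show that $[s^i](1-s)e^sb^{n-H}$ has non-negative coefficients in $z$ for all $i\le u$. Put $r=n-H+1$, and note that $r>u$ because $M\le n$. Since $(1-s)e^s=b-s\,\partial_sb$,
\[
[s^i]\,(1-s)e^sb^{r-1}=[s^i]\Big(b^r-\frac sr\,\partial_s(b^r)\Big)=\Big(1-\frac ir\Big)[s^i]\,b^r .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:mono}.} We may assume $M'\le n$. If $u\le M$ and $u\le u'\le M'$, then by Lemma~\ref{lem:mono} a step from $u$ with $M$ particles is stochastically dominated by a step from $u'$ with $M'$ particles. Hence the two chains can be coupled so that $U_t\le U_t'$ for all $t$. \qed

\medskip
In the same way, chains with a common $M$ and ordered starting states can be kept ordered. In particular,
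\begin{equation}\label{eq:submult}
\P(T>s+t)\le\P(T>s)\,\P(T>t).
\end{equation}

\subsection{Mean, Variance \& Branching Process Approximation}

As in~\cite[Sec.~2.2]{DMP}, counting the happy particles gives $\E_u[U_1]=F(u)$, where
\[
F(u)\coloneqq M-\Big(1-\frac1n\Big)^u\Big(M-u+u\,\frac{n-M+u}{n-1}\Big).
\]
We use this formula for all real $u\in[0,M]$. The function $F(nx)/n-f(x)$ and its first two derivatives are $O(1/n)$ on $[0,m]$. Moreover,
\[
f'(x)=(m-x)(2-x)e^{-x},\qquad -5\le f''\le-1/e,\qquad f(x)=\mu x-\tfrac{3m+2}2x^2+O(x^3).
\]
Consequently
\begin{equation}\label{eq:F}
F(0)=0,\qquad F(u)=nf(u/n)+O(u/n),\qquad F'\ge-C/n,\qquad F''=-\Theta(1/n).
\end{equation}
Note also that $F(M-1)=F(M)=M-M(1-1/n)^{M-1}$.

\begin{lem}\label{lem:var}
With $h=(M-u)/n$ we have $e^{-2}h(1-h)\,u\le\Var_u(U_1)\le2\mu u$.
\end{lem}

\begin{proof}
We apply~\eqref{eq:ES} to the $u$ destinations. Resampling one of them changes $U_1$ by at most $2$. It changes nothing unless the old or the new destination holds another particle, which has probability at most $2m$. This gives the upper bound.

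The conditional mean of $U_1$ given one destination depends only on whether that vertex holds a resting particle, an event of probability $h$. The two values differ by
\[
2\Big(1-\frac1n\Big)^{u-1}-\frac{u-1}n\Big(1-\frac1n\Big)^{u-2}\ge\Big(1-\frac1n\Big)^{u-1}\ge\frac1e ,
\]
which gives the lower bound.
\end{proof}

Add the $u$ moving particles one at a time. Each lands on an occupied vertex with probability at most $m$, and only then does the number of unhappy particles grow, by at most $2$. So there is a coupling with $U_1\le2\,\mathrm{Bin}(u,m)$, as observed in~\cite[Sec.~2.4]{DMP}. The means of the two sides differ by $\mu u-F(u)=O(u^2/n)$, and $k\mapsto(1-q)^k$ is $q$-Lipschitz on $\mathbb N_0$. Hence
\begin{equation}\label{eq:bp}
0\le\E_u\big[(1-q_j)^{U_1}\big]-(1-q_{j+1})^u\le Cq_ju^2/n,\qquad j\in\mathbb N_0 .
\end{equation}
Here $q_j$ is the probability that the Galton--Watson process with offspring $2\,\mathrm{Ber}(m)$ reaches generation $j$. Iterating the left inequality gives
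\begin{equation}\label{eq:bp2}
\P_u(T\le j)\ge(1-q_j)^u .
\end{equation}

\subsection{The Laplace Transform of a Step}

\begin{lem}\label{lem:laplace}
There are $\theta_0>0$ and a function $\ell(x,\theta)$, depending on $m$ but not on $n$, that is analytic and uniformly bounded for complex $|x|<2$, $|\theta|<\theta_0$, such that with $x=u/n$
\[
\ln\E_u\big[e^{\theta U_1}\big]=nx\theta\,\ell(x,\theta)+O(x|\theta|),\qquad|\theta|<\theta_0 .
\]
It is real for real arguments, and $\ell(x,\theta)=1+\eps-\frac74x+\frac12\theta+O(\eps^2+|x|^2+|\theta|^2)$.
\end{lem}

\begin{proof}
Let $u\ge1$, $z=e^{-\theta}$, $h=m-x$ and
\[
\psi(s)\coloneqq h\ln\big(1+(z-1)e^{-s}\big)+(1-h)\ln\big(1+(z-1)se^{-s}\big).
\]
Then $a^Hb^{n-H}=e^{ns+n\psi(s)}$ and $\psi(0)=-\theta h$. Cauchy's formula in~\eqref{eq:gf}, with $s=xv$, gives
\[
\E_u\big[e^{\theta U_1}\big]=\frac{u!\,e^u}{u^u}\oint e^{uG(v)}\frac{dv}{2\pi iv},\qquad G(v)\coloneqq\theta+v-1-\ln v+\frac{\psi(xv)-\psi(0)}x .
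\]
We now keep the integer $u$ fixed and treat $x$ and $m$ as free complex parameters of modulus less than $3$. For $|v|\le2$ and small $|\theta|$, the last term of $G$ is analytic in all variables and is $O(|\theta|)$. So $G$ has a critical point $v_0=1+O(|\theta|)$ that depends analytically on the parameters.

The function $\phi\mapsto\operatorname{Re}G(v_0e^{i\phi})$ differs from $\cos\phi-1$ by $O(|\theta|)$ in $C^2$, and its derivative vanishes at $0$. Thus $\operatorname{Re}\big(G(v_0e^{i\phi})-G(v_0)\big)\le-c\phi^2$ for $|\phi|\le\pi$. By Stirling's formula, the analytic function
\[
R(x,\theta)\coloneqq\frac{u!\,e^u}{u^u}\oint e^{u(G(v)-G(v_0))}\frac{dv}{2\pi iv}
\]
is bounded uniformly in $u$. If $\theta=0$ or $x=0$, then $G(v)+\ln v$ is affine in $v$, and evaluating the integral gives $R=1$. The Schwarz lemma in each variable yields $R=1+O(|x\theta|)$. As $G(v_0)$ vanishes at $\theta=0$, the first claim holds with $\ell\coloneqq G(v_0)/\theta$.

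Direct computation gives $\ell(x,0)=f(x)/x$ and $\theta\,\ell(0,\theta)=\ln(1-m+me^{2\theta})$. The expansion follows, since $\ell$ is also analytic in $m$.
\end{proof}

\begin{lem}\label{lem:subg}
For real $|\theta|\le\theta_0/4$, the variable $U_1$ is $Cu$-sub-Gaussian under the measure obtained by tilting $\P_u$ with $e^{\theta U_1}$.
\end{lem}

\begin{proof}
Let $K(\theta)=\ln\E_u[e^{\theta U_1}]$. We need $K(\theta+\xi)-K(\theta)-\xi K'(\theta)\le Cu\xi^2$. For $|\xi|\le\theta_0/4$ this holds because $K''=O(u)$, by Lemma~\ref{lem:laplace} and Cauchy's estimate. For larger $|\xi|$ the left side is at most $2u|\xi|$, because $0\le U_1\le2u$.
\end{proof}

\section{The Subcritical Regime}

In this section $\eps\sqrt n\to-\infty$, and we write $\delta\coloneqq-\eps=1-\mu$. We prove Theorem~\ref{thm:sub} with the help of two lemmas. The first describes the sequences in~\eqref{eq:f}.

\begin{lem}\label{lem:seq}
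Let $z_t$ be either $x_t/m$ or $q_t$. Then $z_*\coloneqq\lim_tz_t\mu^{-t}$ exists, $z_*=\Theta(\delta)$, and
\[
z_*\mu^t\le z_t\le\frac{C\delta\mu^t}{1-\mu^{t+1}},\qquad \frac{z_*\mu^t}{z_t}=1-O(\mu^t).
\]
As $\delta\to0$ we have $z_*\sim8\delta/7$ in the first case and $z_*\sim2\delta$ in the second.
\end{lem}

\begin{proof}
In both cases $z_0=1$ and $z_{t+1}=\mu z_t(1-\eta_t)$, where $\eta_t=\Theta(z_t)$ and $1-\eta_t\ge c$. For $x_t$ this follows from $f''=-\Theta(1)$ and $f(x)/(\mu x)\ge f(m)/(\mu m)=(1-e^{-m})/(2m)$. Hence
\[
\frac{\mu^t}{z_t}=1+\sum_{j<t}c_j\mu^j,\qquad c_j\coloneqq\frac{\eta_j}{z_j(1-\eta_j)}=\Theta(1).
\]
This gives all claims except the last one, and also $z_j=O(1/(j+1))$. Finally, $c_j=(3m+2)/4+O(z_j)$ in the first case and $c_j=1/2+O(z_j)$ in the second, while $\sum_j\mu^j/(j+1)=o(1/\delta)$.
\end{proof}

Let $\alpha\coloneqq\lim x_t\mu^{-t}=\Theta(m\delta)$ and $\beta\coloneqq\lim q_t\mu^{-t}=\Theta(\delta)$. Then $\kappa=\alpha\beta$ has the properties stated in the theorem. Next we show that $U_t$ follows the iterates $v_0\coloneqq M$, $v_{t+1}\coloneqq F(v_t)$.

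\begin{lem}\label{lem:conc}
If $M\to\infty$ and $t=o(M)$, then uniformly for $j\le t$
\[
v_j\sim nx_j,\qquad\E[U_j]\le v_j,\qquad\E\big[(U_j-v_j)^2\big]\le Cv_j/\delta .
\]
\end{lem}

\begin{proof}
By concavity, a chord of $F$ with one endpoint at $v>0$ has slope between $-C/n$ and $F(v)/v$. Moreover, $F(v)/v\ge F(M)/M\ge c\mu\gg1/n$. Thus
\begin{equation}\label{eq:chord}
|F(u)-F(v)|\le|u-v|\,F(v)/v,
\end{equation}
and the same holds for $f$. By~\eqref{eq:F}, the relative errors $r_j=|v_j/(nx_j)-1|$ therefore satisfy $r_{j+1}\le r_j+C(1+r_j)/M$. This proves the first claim.

The function $F$ is increasing on $[0,M-1]$, and $\E[U_1]=v_1\le M-1$. So the second claim follows from Jensen's inequality by induction.

Finally, let $e_j=\E[(U_j/v_j-1)^2]$. Lemma~\ref{lem:var} and~\eqref{eq:chord} give
\[
e_{j+1}\le e_j+2\mu v_j/v_{j+1}^2\le e_j+C/v_{j+1}.
\]
Since $v_i\sim nx_i$ and $x_{i+1}\le\mu x_i$, summation yields $e_j\le C/(\delta v_j)$.
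\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sub}.} Write $\lambda\coloneqq\kappa n\mu^t=\Theta(M\delta^2\mu^t)$. We begin with the tail bound. If $\mu\le1/2$, then $\P(T>t)\le\E[U_t]\le M\mu^t=O(\lambda)$. Otherwise $M\delta^2\to\infty$, and we set $s=\lceil1/\delta\rceil=o(M)$. For $t<2s$ we have $\lambda\to\infty$, so the bound is trivial. For $t\ge2s$, \eqref{eq:bp2} and the two lemmas give
\[
\P(T>t)\le q_{t-s}\,\E[U_s]\le C\delta\mu^{t-s}\cdot M\delta\mu^s=O(\lambda).
\]

For the main claim let $t=t(n)\ge1$ be arbitrary. Passing to a subsequence, assume $\lambda\to\lambda_*\in[0,\infty]$. We must show that $\P(T\le t)\to e^{-\lambda_*}$. The case $\lambda_*=0$ follows from the tail bound. If $\lambda_*>0$, then $M\mu\ge c$, so $M\to\infty$ and hence $M\delta^2\to\infty$. Also $t=O(\ln(M\delta^2)/\delta)=o(M)$, so Lemma~\ref{lem:conc} applies. If $\lambda_*=\infty$, then Chebyshev's inequality gives $\P(U_t=0)\le C/(\delta v_t)\le C/\lambda\to0$.

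Now let $0<\lambda_*<\infty$, so that $\mu^t\to0$. If $t=1$, then $\lambda\sim nx_1q_1/\mu\sim M^2/(2n)$, and $\P(T\le1)=\prod_{i<M}(1-i/n)\to e^{-\lambda_*}$.

If $t\ge2$, put $s=\lceil t/2\rceil$ and $k=t-s\ge t/3$. Then $\mu^s,\mu^k\to0$ and $q_kv_s\to\lambda_*$. Moreover, $\delta v_s=\Theta(\mu^{-k})\to\infty$, so $U_s/v_s\to1$ in probability. By~\eqref{eq:bp2},
\[
\P(T\le t)\ge\E\big[(1-q_k)^{U_s}\big]\to e^{-\lambda_*}.
\]
For the upper bound fix $\eta\in(0,1)$ and let $i=\lfloor\eta/\delta\rfloor$. Applying~\eqref{eq:bp} $k$ times gives
\[
\P(T\le t)\le\E\big[(1-q_i)^{U_t}\big]\le\E\big[(1-q_{i+k})^{U_s}\big]+\frac Cn\sum_{0\le j<k}q_{i+j}\,\E\big[U_{t-1-j}^2\big].
\]
Since $q_{i+k}v_s\sim\lambda\mu^i\ge(1-\eta)\lambda$, the first term is at most $e^{-(1-\eta)\lambda_*}+o(1)$. As $\mu^{i+1}\le e^{-\eta}$, Lemma~\ref{lem:seq} gives $q_{i+j}\le C_\eta\delta\mu^j$. For $s\le l\le t$ we have $v_l=\Theta(\mu^{l-t}/\delta)$, and so $\E[U_l^2]=O(\mu^{2(l-t)}/\delta^2)$. The second term is therefore at most
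\[
\frac{C_\eta}{n\delta}\sum_{0\le j<k}\mu^{-j-2}\le\frac{C_\eta\,\mu^{-k-1}}{n\delta^2}=O(\mu^s)=o(1),
\]
where we used $n\delta^2\mu^{t+1}=\Theta(\lambda)$. Letting $\eta\to0$ completes the proof. \qed

\section{The Supercritical Regime}\label{sec:super}

In this section and the next, $0<\eps\le1$ and
\[
N\coloneqq\tfrac87\eps^2n\to\infty .
\]
By~\eqref{eq:F}, the function $F(u)/u$ starts at $1+\eps+O(1/n)$ and has derivative $-\Theta(1/n)$. It is less than $1$ at $M$. So $F$ has a unique positive fixed point $w=\Theta(\eps n)$, and
\begin{equation}\label{eq:drift}
F(u)-u=-\Theta(1)\,\frac{u(u-w)}n,\qquad|F(u)-w|\le\Big(1-\frac{cu}n\Big)|u-w| .
\end{equation}
If $\eps\to0$, then $w\sim\frac47\eps n$. Let $u_0\coloneqq\lfloor w\rfloor$ and $\cZ_\delta\coloneqq\{u:|u-w|\le\delta w\}$. The \emph{restarted chain} moves like $(U_t)$, except that it jumps from $0$ to $u_0$. Its stationary law is
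\[
\nu(u)\coloneqq\frac{\E_{u_0}\big[\#\{0\le t\le T:U_t=u\}\big]}{\E_{u_0}[T]+1}.
\]
Stationarity means that for every function $\varphi$
\begin{equation}\label{eq:stat}
\sum_u\nu(u)\,\cD\varphi(u)=\nu(0)\big(\varphi(0)-\varphi(u_0)\big).
\end{equation}
Theorem~\ref{thm:super} is a consequence of the following two statements.

\begin{prop}\label{prop:exp}
The variable $\nu(0)T$ converges in distribution, and with all positive moments, to $\mathrm{Exp}(1)$. Moreover, $\nu(0)\le\eps e^{-cN}$.
\end{prop}

\begin{prop}\label{prop:rate}
If $\eps\to\eps_*\in(0,1]$, then $n^{-1}\ln\E[T]\to I(\eps_*)$.
\end{prop}

\subsection{The Exponential Law}

Let $t_1\coloneqq\lceil N^3/\eps\rceil$. We first show that the chain stays near $w$ for a long time.

\begin{lem}\label{lem:stable}
For every $0<\delta\le1/10$ there is a $c>0$ such that
\begin{enumerate}
\item[(a)] $\P_u(U_t\notin\cZ_\delta\text{ for some }t\le t_1)\le e^{-cN}$ for all $u\in\cZ_{\delta/2}$;
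\item[(b)] $\nu(0)\le\eps e^{-cN}$ and $\nu(\cZ_\delta^c)\le e^{-cN}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi(u)=\cosh(\theta(u-w))$, where $\theta=\beta\eps$ for a small constant $\beta=\beta(\delta)>0$. Put $A=\theta\delta w=\Theta(N)$. By Lemma~\ref{lem:subg} and~\eqref{eq:drift},
\[
\E_u[\varphi(U_1)]\le e^{C\theta^2u}\cosh\big(\theta(1-cu/n)|u-w|\big).
\]
If $u\notin\cZ_{\delta/2}$, then $\theta|u-w|\ge A/2$ is large. As $(\ln\cosh)'\ge1/2$ on $[1,\infty)$, the right side is at most $\varphi(u)\exp(C\theta^2u-c\theta\delta wu/(4n))$. For $\beta$ small we obtain
\[
\cD\varphi(u)\le-\varphi(u)\big(1-e^{-c\eps^2u}\big),\qquad u\notin\cZ_{\delta/2}.
\]
For $u\in\cZ_{\delta/2}$ and $\beta$ small we have $\cD\varphi(u)\le e^{A/2}(e^{C\theta^2u}-1)\le C\eps Ne^{2A/3}$.

Since $\varphi\ge e^A/2$ outside $\cZ_\delta$, optional stopping bounds the probability in (a) by $2e^{-A}(e^{A/2}+Ct_1\eps Ne^{2A/3})$. This proves (a).

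For (b), insert the two bounds on $\cD\varphi$ into~\eqref{eq:stat}:
\[
\nu(0)\big(\varphi(0)-\varphi(u_0)\big)+\sum_{u\notin\cZ_\delta}\nu(u)\varphi(u)\big(1-e^{-c\eps^2u}\big)\le C\eps Ne^{2A/3}.
\]
Hence $\nu(0)\le\eps e^{-cN}$, and the states $u\notin\cZ_\delta$ with $u>1/(2\eps)$ have total mass at most $e^{-cN}$.

The states $1\le u\le1/(2\eps)$ remain, and they exist only if $\eps\le1/2$. Let $k=\lceil1/\eps\rceil$. From $1/q_{j+1}\ge(1/q_j+1/2)/\mu$ we get $q_k\le2\mu^k/k\le C\eps$, and also $q_k\le q_1\le3/4$. By~\eqref{eq:bp2}, from each of these states the chain is absorbed within $k$ steps with probability at least $c$. The expected number of visits to them before time $T$ is thus at most $k/c$. So their mass is at most $\nu(0)k/c$, and (b) follows.
\end{proof}

Next we show that the chain crosses the level $w$ in both directions.

\begin{lem}\label{lem:cross}
Uniformly in $t\in\mathbb N_0$ and $u$,
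\[
\P_u(T>t+t_1)\le\P_{u_0}(T>t)+o(1).
\]
If $u\in\cZ_{1/20}$, then also $\P_u(T>t)\ge\P_{u_0}(T>t)-o(1)$.
\end{lem}

\begin{proof}
We have $w=F(w)\le M-Me^{-m}+O(1)$ and $me^{-m}>0.3$. So on $\cZ_{1/10}$ the quantity $h=m-u/n$ satisfies $h\ge1/10$ and $1-h\ge(1-\eps)/2+c\eps\ge c$. By Lemma~\ref{lem:var}, $\Var_u(U_1)\ge cw$ on $\cZ_{1/10}$.

Let $\psi(u)=-w^2/(u+w)$. This function is increasing and concave, with values in $[-w,0]$. For $u>w$, Taylor's formula and $U_1\le2u$ give
\[
\cD\psi(u)\le-\psi'(u)\big(u-F(u)\big)-c\,\frac{w^2}{u^3}\Var_u(U_1)\le-c .
\]
In the last step we used the second term for $u\le1.1w$, and the first term with~\eqref{eq:drift} for $u>1.1w$. By optional stopping, the expected hitting time of $[0,w]$ is $O(w)=o(t_1)$ from any state. The first claim follows from Markov's inequality and monotonicity.

For $0.9w\le u<w$ we have $\E_u[U_1^2]-u^2\ge\Var_u(U_1)\ge cw$ and $U_1\le2w$. So the expected exit time from $[0.9w,w)$ is $O(w)$. By Lemma~\ref{lem:stable}(a), from $u\in\cZ_{1/20}$ the chain therefore visits $[w,M]$ before $0$ with probability $1-o(1)$. Monotonicity gives the second claim.
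\end{proof}

\paragraph{Proof of Proposition~\ref{prop:exp}.} Let $G(t)=\P_{u_0}(T>t)$ and
\[
\bar G(t)\coloneqq\sum_u\nu(u)\,\P_u(T>t)=\nu(0)\sum_{s\ge t}G(s).
\]
By Lemma~\ref{lem:stable} we have $t_1\nu(0)\to0$ and $\nu(\cZ_{1/20})\to1$. So Lemma~\ref{lem:cross} gives, uniformly in $t$,
\[
G(t)-o(1)\le\bar G(t)\le\bar G(t+t_1)+t_1\nu(0)\le G(t)+o(1).
\]
Therefore
\[
\bar G(t+1)=\bar G(t)-\nu(0)G(t)=(1-\nu(0))\,\bar G(t)+o(\nu(0)).
\]
Since $\bar G(0)=1-\nu(0)$, both $\bar G(t)$ and $G(t)$ equal $e^{-\nu(0)t}+o(1)$, uniformly in $t$. Monotonicity and Lemma~\ref{lem:cross} give $G(t+t_1)\le\P_M(T>t+t_1)\le G(t)+o(1)$, which proves convergence in distribution. By~\eqref{eq:submult}, $\nu(0)T$ has a uniformly exponential tail, so the moments converge as well. \qed

\subsection{The Exponential Rate}\label{sec:rate}

Here $M/n\to m_*\coloneqq(1+\eps_*)/2$, and $f,\Lambda,L$ and $I=I(\eps_*)$ are formed with $m_*$. We will use that
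\begin{equation}\label{eq:kill}
\P_u(U_1=0)\ge u!/n^u\ge(\delta/e)^{\delta n}\qquad\text{for }u\le\delta n,\ \delta\le1 .
\end{equation}

\begin{lem}\label{lem:ld}
Let $u/n\to x$ and $v/n\to y$. Then $\limsup n^{-1}\ln\P_u(U_1\le v)\le-L(x,y)$. If $x,y>0$, then the limit exists and equals $-L(x,y)$, and $L(x,y)\le\max\{f(x)-y,0\}/y$.
\end{lem}

\begin{proof}
The case $x=0$ is trivial, so let $x>0$. The expression minimised in the definition of $\Lambda$ has a positive second derivative in $\ln s$, and it tends to infinity at both ends. So its minimiser is unique and depends smoothly on the parameters.

Take $z=e^{-\theta}$ and the minimiser $s$ for the parameters $u/n$ and $M/n$. The coefficient in~\eqref{eq:gf} equals $s^{-u}a^Hb^{n-H}$ times the probability that a sum of $n$ independent variables equals its mean $u$. Each summand has one of two laws. These laws converge, have full support on $\mathbb N_0$, and have uniformly bounded exponential moments. By the local central limit theorem this probability is $\Theta(n^{-1/2})$. Hence $n^{-1}\ln\E_u[e^{\theta U_1}]\to\Lambda(x,\theta)$.

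By~\eqref{eq:kill} we have $\Lambda\ge-1$, so $L\le1$. Chernoff's bound gives the upper bound, and the G\"artner--Ellis theorem gives the limit. Finally, only $\theta\ge-1/y$ matters in the definition of $L$, and $\Lambda(x,\theta)\ge\theta f(x)$ by Jensen's inequality. This gives the bound on $L$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:rate}.} Take a path $\xi_0=m_*,\xi_1,\dots,\xi_k=0$, stopped at its first zero, and a small $\delta>0$. Replacing $\xi_k$ by $\delta$ does not increase the cost of the path. By monotonicity, Lemma~\ref{lem:ld} and~\eqref{eq:kill},
\[
\P(T\le k+1)\ge(\delta/e)^{\delta n}\exp\Big(-n\sum_iL(\xi_i,\xi_{i+1})-o(n)\Big).
\]
By~\eqref{eq:submult}, $\E[T]\le(k+1)/\P(T\le k+1)$. So $\limsup n^{-1}\ln\E[T]\le I$.

For the lower bound we first note that, for every fixed $k$,
\begin{equation}\label{eq:short}
\P(T\le k)\le e^{-nI+o(n)}.
\end{equation}
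Indeed, there are at most $(n+1)^k$ trajectories with $U_k=0$. Take the most likely one, pass to a subsequence along which it converges after division by $n$, and apply Lemma~\ref{lem:ld} to each step.

Let $x_*$ be the positive fixed point of $f$. Fix a small $\delta>0$ and put $u_\pm=\lfloor(x_*\pm\delta)n\rfloor$. Let $p_1$ be the $\P_{u_-}$-probability of visiting $[0,\delta n]$ within $k$ steps. Let $p_2$ be the maximum, over all starting states, of the probability that $U_1,\dots,U_k\in(\delta n,u_-)$. Considering the last time at which $U_s\ge u_-$, and using monotonicity, we get
\[
\P(T\le t)\le t\,(p_1+p_2).
\]
On $(\delta n,u_-)$ we have $F(u)-u\ge c_\delta n$, and the martingale increments $U_{j+1}-F(U_j)$ are conditionally $Cn$-sub-Gaussian. So for a large constant $k$,
\[
p_2\le\exp\big(-c\,((k-1)c_\delta-1)^2n/k\big)\le e^{-2n}.
\]
The iterates of $f$ started at $m_*$ converge to $x_*$. By Lemma~\ref{lem:var}, there is thus a constant $k'$ with $\P(U_{k'}\le u_+)\to1$. Monotonicity gives
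\[
\P(T\le k'+k+2)\ge(1-o(1))\cdot\P_{u_+}(U_1\le u_-)\cdot p_1\cdot(\delta/e)^{\delta n}.
\]
By Lemma~\ref{lem:ld}, $\P_{u_+}(U_1\le u_-)\ge e^{-C\delta n}$. Now~\eqref{eq:short} yields $p_1\le\exp\big(-nI+C\delta\ln(1/\delta)n+o(n)\big)$. Since $I\le1$ and $\delta$ is arbitrary, $\liminf n^{-1}\ln\E[T]\ge I$. \qed

\section{The Mean in the Barely Supercritical Regime}

We keep the notation of Section~\ref{sec:super} and assume in addition that $\eps\to0$. We rescale states by $y=7u/(4\eps n)$ and $Y_t=7U_t/(4\eps n)$, so that $w$ corresponds to $y=1+o(1)$. Define
\begin{equation}\label{eq:H}
\cH(y,p)\coloneqq yp\,\ell\big(\tfrac47\eps y,-2\eps p\big)=yp\big(1+\eps(1-y-p)+O(\eps^2)\big).
\end{equation}
The expansion holds for complex $|y|,|p|\le4$, so it may be differentiated. Subscripts of $\cH$ denote partial derivatives. For $y,p\in[0,2]$, Lemma~\ref{lem:laplace} reads
\begin{equation}\label{eq:step}
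\E_u\big[e^{-NpY_1}\big]=\exp\big(-N\cH(y,p)+O(\eps^2yp)\big).
\end{equation}
Let $\E_u^p$ and $\Var_u^p$ refer to the measure tilted with $e^{-NpY_1}$. Differentiating in Lemma~\ref{lem:laplace} by Cauchy's estimate, and using Lemma~\ref{lem:subg}, we find that under this measure
\begin{equation}\label{eq:tilt}
\E_u^p[Y_1]=\cH_p(y,p)+O\Big(\frac yn\Big),\qquad\Var_u^p(Y_1)=\big(2\eps+O(\eps^2)\big)\frac yN,\qquad Y_1\text{ is }\frac{C\eps y}N\text{-sub-Gaussian}.
\end{equation}
The goal of this section is the following statement, in which $W=W_\eps$ is the function from~\eqref{eq:W} below.

\begin{prop}\label{prop:mean}
Let $J\coloneqq3\int_{1/3}^{2/3}e^{-NW(p)}dp$. Then $\nu(0)\sim\eps\sqrt{N/(2\pi)}\,J$.
\end{prop}

\subsection{Two Invariant Curves}

The equations $y'=\cH_p(y,p')$, $p=\cH_y(y,p')$ define an area-preserving map $(y,p)\mapsto(y',p')$. We construct its stable curve at the fixed point near $(0,1)$.

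\begin{lem}\label{lem:curve}
Let $0<r<1$ and let $\eps$ be small. On the complex disc $|y|<r$ there are analytic functions $\sigma(y)=1-y+O(\eps)$ and $y^+=y\big(1-\eps(1-y)+O(\eps^2)\big)$, real for real $y$, such that
\begin{equation}\label{eq:inv}
y^+=\cH_p\big(y,\sigma(y^+)\big),\qquad\sigma(y)=\cH_y\big(y,\sigma(y^+)\big).
\end{equation}
They do not depend on $r$, although the implied constants do. The function $S(y)\coloneqq\int_0^y\sigma$ satisfies
\begin{equation}\label{eq:HJ}
S(y)=\cH\big(y,\sigma(y^+)\big)-y^+\sigma(y^+)+S(y^+).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of analytic functions $\sigma$ on the disc that are real on the real axis and satisfy $|(1-y)(\sigma(y)+y-1)|\le K\eps$. This set is convex, and compact under locally uniform convergence. We take $\eps$ so small that $|\sigma(y)+y-1|\le\eps^{3/4}$ on $\mathcal B$. The constants below depend on $r$ but not on $K$.

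Let $\sigma\in\mathcal B$ and $\bar y=y-\eps y(1-y)$, so that $|\bar y|\le r-\eps r(1-r)$. For $|y'-\bar y|\le\eps^{3/2}$, \eqref{eq:H} gives $\cH_p(y,\sigma(y'))=\bar y+O(\eps^{7/4})$. By Rouch\'e's theorem, the first equation of~\eqref{eq:inv} has a unique solution $y^+$ in this small disc. It is analytic in $y$, real for real $y$, and continuous in $\sigma$.

Put $p=\sigma(y^+)$, $D=p+y^+-1$ and $\hat\sigma(y)=\cH_y(y,p)$. By~\eqref{eq:H},
\[
\hat\sigma(y)+y-1=D+(\cH_y-p)-(\cH_p-y)=D+\eps(p-y)(1-y-p)+O(\eps^2).
\]
Here $1-y-p=-D+O(\eps)$ and $p-y=1-2y+O(\eps^{3/4})$. So the right side equals $D\big(1-\eps(1-2y)\big)+O(\eps^2)$. Using $1-y^+=(1-y)(1+\eps y)+O(\eps^{7/4})$, we obtain
\[
(1-y)\big(\hat\sigma(y)+y-1\big)=(1-y^+)D\cdot\big(1-\eps(1-y)\big)+O(\eps^2).
\]
The modulus of this is at most $K\eps\big(1-\eps(1-r)\big)+C\eps^2$, which is at most $K\eps$ for $K=C/(1-r)$. Thus $\sigma\mapsto\hat\sigma$ maps $\mathcal B$ continuously into itself, and the Schauder--Tychonoff theorem provides a fixed point. The expansion of $y^+$ follows from~\eqref{eq:H} and~\eqref{eq:inv}.

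For uniqueness, note that $\sigma(0)$ is the only solution of $p=\cH_y(0,p)$ near $1$. Suppose two solutions differ by $dy^j+O(y^{j+1})$ with $j\ge1$. Then their maps $y^+$ differ by $O(y^{j+1})$. Comparing coefficients in~\eqref{eq:inv} gives $d=\chi^{j+1}d$, where $\chi=\cH_{yp}(0,\sigma(0))=1-\eps+O(\eps^2)$. So $d=0$.

Finally, both sides of~\eqref{eq:HJ} vanish at $0$, and by~\eqref{eq:inv} they have the same derivative.
\end{proof}

The proof uses only the expansion~\eqref{eq:H}, which is symmetric in $y$ and $p$. Exchanging the variables gives analytic functions $\gamma(p)=1-p+O(\eps)$, $p^-=p\big(1-\eps(1-p)+O(\eps^2)\big)$ and $\Gamma(p)\coloneqq\int_0^p\gamma$ on $|p|<r$. With $y=\gamma(p^-)$ they satisfy
\begin{equation}\label{eq:inv2}
p^-=\cH_y(y,p),\qquad\gamma(p)=\cH_p(y,p),\qquad\Gamma(p)=\cH(y,p)-yp^-+\Gamma(p^-).
\end{equation}
Let $S^*(p)\coloneqq S(y)-py$ with $y=\sigma^{-1}(p)$, and define
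\begin{equation}\label{eq:W}
W_\eps(p)=W(p)\coloneqq S^*(p)+\Gamma(p).
\end{equation}
For small $\eps$ these functions are analytic near any given compact subset of $\{|p|<1,\ |1-p|<1\}$. There $S^*(p)=\frac12(1-p)^2+O(\eps)$ and $\Gamma(p)=p-\frac12p^2+O(\eps)$, so that $W=\frac12+O(\eps)$.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item[(a)] On $[\frac13,\frac23]$ we have $|W'|\le e^{-c/\eps}$.
\item[(b)] The measures $\pi_n(dp)\coloneqq J^{-1}e^{-NW(p)}dp$ converge vaguely on $(0,1)$ to Lebesgue measure.
\end{enumerate}
\end{lem}

\begin{proof}
We work on an arbitrary compact subinterval of $(0,1)$. Consider the maps $g_+(p)\coloneqq\sigma\big((\sigma^{-1}(p))^+\big)$ and $g_-(p)\coloneqq p^-$. In a complex neighbourhood of the interval, $g_\pm(p)=p\pm\eps p(1-p)+O(\eps^2)$. We claim that
\begin{equation}\label{eq:Wmono}
W\circ g_+\le W\qquad\text{and}\qquad W\circ g_-\le W .
\end{equation}
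Let $p=\cH_y(y,p')$ with $y\in[0,1]$, and put $\Delta=\cH(y,p')-py$. Since $\cH_{yy}<0$, $\Delta$ is the maximum of $\cH(y',p')-py'$ over $y'\in[0,1]$. We show that
\begin{equation}\label{eq:two}
S^*(p)\le\Delta+S^*(p')\qquad\text{and}\qquad\Gamma(p')\le\Delta+\Gamma(p).
\end{equation}
For the first inequality take $y'=\sigma^{-1}(p)$. The function $\cH(y',\cdot)+S^*$ is convex. By~\eqref{eq:inv} it is stationary at $\sigma(y'^+)$, and by~\eqref{eq:HJ} its value there is $S(y')$. So $S^*(p)=S(y')-py'\le\cH(y',p')-py'+S^*(p')\le\Delta+S^*(p')$. Equality holds when $y=y'$ and $p'=g_+(p)$.

For the second inequality fix $p'$ and regard $\Delta+\Gamma(p)$ as a function of $y$. Its derivative is $\cH_{yy}\cdot\big(\gamma(\cH_y(y,p'))-y\big)$, and the second factor is decreasing in $y$. By~\eqref{eq:inv2} the minimum is therefore attained at $y=\gamma(p'^-)$, where $p=g_-(p')$, and it equals $\Gamma(p')$.

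If one of the inequalities in~\eqref{eq:two} is an equality, then the other one compares $W(p)$ with $W(p')$. This yields~\eqref{eq:Wmono}.

(a) By~\eqref{eq:Wmono}, $W'$ is non-positive somewhere in $[p,p+\eps]$ and non-negative somewhere in $[p-\eps,p]$. So it has a zero in $[p-\eps,p+\eps]$. For $p\in[\frac13,\frac23]$, the function $W'$ is analytic and bounded by $1$ on the disc of radius $1/5$ around $p$, and it has at least $c/\eps$ zeros within distance $1/10$ of $p$. Jensen's formula gives $|W'(p)|\le2^{-c/\eps}$.

(b) Let $\Phi_t$ be the flow of $\dot p=p(1-p)$. For $t\in\mathbb R$ let $g$ be the $\lfloor|t|/\eps\rfloor$-fold iterate of $g_+$ or $g_-$, according to the sign of $t$. This is an Euler scheme, so $g\to\Phi_t$ and $g'\to\Phi_t'$ locally uniformly. For continuous $\psi\ge0$ with compact support in $(0,1)$, a change of variables and~\eqref{eq:Wmono} give
\[
\int\psi\,d\pi_n\ge\int(\psi\circ g)\,g'\,d\pi_n .
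\]
The flow is transitive on $(0,1)$ and $\pi_n([\frac13,\frac23])=\frac13$. Taking $\psi$ supported in $(\frac13,\frac23)$ therefore shows that the $\pi_n$ are locally bounded.

Any subsequential vague limit $\pi$ satisfies $\int\psi\,d\pi\ge\int(\psi\circ\Phi_t)\,\Phi_t'\,d\pi$ for all $t\in\mathbb R$. For smooth $\psi$ the right side is thus maximal at $t=0$, and differentiating there gives $\int\big(p(1-p)\psi\big)'d\pi=0$. Hence $\pi$ is a multiple of Lebesgue measure, and the normalisation fixes the multiple as $1$.
\end{proof}

\subsection{The Stationary Law and the Flux to Zero}

The second curve governs the Laplace transform $\hat\nu(p)\coloneqq\sum_u\nu(u)e^{-Npy}$.

\begin{lem}\label{lem:nuhat}
There is an $\eta_0>0$ such that $\hat\nu(p)=\exp\big(-N\Gamma(p)+O(p)+o(1)\big)$ uniformly for $0<p\le\eta_0$. The implied constant is absolute.
\end{lem}

\begin{proof}
Let $p\le1/20$, and put $p_0=p$, $p_{j+1}=p_j^-$ and $y_j=\gamma(p_j)\in\mathcal G\coloneqq[0.9,1.1]$. Then $1-1.1\eps\le p_{j+1}/p_j\le1-\eps/2$. So $\eps\sum_jp_j\le2p$, and $p_k\le N^{-2}$ for $k=\lceil4\eps^{-1}\ln N\rceil$. Define
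\[
\phi_j(y)\coloneqq\exp\big(N\Gamma(p_j)-Np_jy\big),\qquad\phi_j^+(y)\coloneqq\phi_j(y)\exp\big(10Np_j(y-y_j)^2\big).
\]
Let $y\in\mathcal G$ and $d=y-y_{j+1}$. We expand $\cH(\cdot,p_j)$ around $y_{j+1}$ in~\eqref{eq:step} and use~\eqref{eq:inv2}. This gives
\begin{equation}\label{eq:phi}
\E_u[\phi_j(Y_1)]=\phi_{j+1}(y)\exp\big((\eps+O(\eps^2))Np_jd^2+O(\eps^2p_j)\big)\ge e^{-C\eps^2p_j}\phi_{j+1}(y).
\end{equation}
On $\mathcal G$ we have $0\le\cH_{yp}(\cdot,p_j)\le1-0.75\eps$, and $y_j=\cH_p(y_{j+1},p_j)$. So~\eqref{eq:tilt} gives $(\E_u^{p_j}[Y_1]-y_j)^2\le(1-1.4\eps)d^2+O(1/n)$. By~\eqref{eq:sq},
\[
\E_u^{p_j}\big[\exp\big(10Np_j(Y_1-y_j)^2\big)\big]\le\exp\big(C\eps p_j+Np_jd^2(10-14\eps+C\eps p_j)\big).
\]
Multiply this with the equality in~\eqref{eq:phi}. If $\eta_0$ is small, then the total coefficient of $Nd^2$ is at most $p_j(10-11\eps)\le10p_{j+1}$. Hence
\begin{equation}\label{eq:phiplus}
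\E_u[\phi_j^+(Y_1)]\le e^{C\eps p_j}\phi_{j+1}^+(y),\qquad y\in\mathcal G .
\end{equation}

Now run the restarted chain from $\nu$, and let $\cE_t$ be the event that $Y_0,\dots,Y_t\in\mathcal G$. By Lemma~\ref{lem:stable}, $\P(\cE_k^c)\le e^{-c_0N}$ for an absolute constant $c_0>0$. We take $\eta_0\le c_0/4$. Since $\phi_j\le e^{2Np}$ for all $j$,
\[
e^{N\Gamma(p)}\hat\nu(p)=\E[\phi_0(Y_k)]=\E[\phi_0(Y_k);\cE_k]+o(1).
\]
On $\mathcal G$, both $\phi_k$ and $\phi_k^+$ equal $1+o(1)$. Iterating~\eqref{eq:phiplus} gives $\E[\phi_0(Y_k);\cE_k]\le\E[\phi_0^+(Y_k);\cE_k]\le e^{Cp}(1+o(1))$. In the other direction, \eqref{eq:phi} gives
\[
\E[\phi_j(Y_{k-j});\cE_{k-j}]\ge e^{-C\eps^2p_j}\,\E[\phi_{j+1}(Y_{k-j-1});\cE_{k-j-1}]-e^{2Np}\,\P(\cE_{k-j-1}\setminus\cE_{k-j}).
\]
Iterating this yields $\E[\phi_0(Y_k);\cE_k]\ge1-o(1)$.
\end{proof}

The first curve relates $\nu$ to $\nu(0)$. On compact subsets of $[0,1)$, let $\rho$ be the measure that gives mass
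\[
\frac{\eps}{\nu(0)}\,\nu(u)\,y\,e^{-NS(y)}
\]
to the point $y=7u/(4\eps n)$.

\begin{lem}\label{lem:flux}
Fix $0<r'<r''<1$ and a smooth function $\omega$ on $[0,\infty)$ that vanishes on $[r',\infty)$. Then
\[
\int\omega\,d\rho=\int_0^1\omega(y)\,dy+o\big(\rho([0,r''])\big)+O\big(e^{-cN/\eps}/\nu(0)\big).
\]
\end{lem}

\begin{proof}
Let $g(y)=(1-y)^{-1}\int_y^1\omega$ for $y\le r'$, and $g=0$ beyond. Then $g$ is smooth and $g-(1-y)g'=\omega$. We apply~\eqref{eq:stat} to $\varphi(u)=g(y)e^{-NS(y)}$, for which $\varphi(0)=\int_0^1\omega$ and $\varphi(u_0)=0$.

Let $0<y\le r''$, $p=\sigma(y^+)$ and $\xi=\sqrt N(Y_1-y^+)$. Since $S''=-1+O(\eps)$, \eqref{eq:step} and~\eqref{eq:HJ} give
\[
\E_u[\varphi(U_1)]=e^{-NS(y)+O(\eps^2y)}\;\E_u^p\big[g(Y_1)\,e^{(1/2+O(\eps))\xi^2}\big].
\]
The variable inside the last expectation equals
\[
g(y^+)\Big(1+\frac{\xi^2}2\Big)+\frac{g'(y^+)\,\xi}{\sqrt N}+O\Big(\big(\eps+N^{-1}\big)\xi^2+\big(|\xi|^3+\xi^4\big)e^{\xi^2}\Big).
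\]
By~\eqref{eq:tilt} and~\eqref{eq:inv}, we have $\E_u^p[\xi]=O(\eps^2y)$ and $\E_u^p[\xi^2]=2\eps y+O(\eps^2y)$. Sub-Gaussianity gives $\E_u^p[|\xi|^je^{\xi^2}]=O((\eps y)^{j/2})$ for $j=3,4$. Also $g(y^+)=g(y)-\eps y(1-y)g'(y)+O(\eps^2y)$. Altogether, uniformly for $y\le r''$,
\[
\cD\varphi(u)=\eps y\,e^{-NS(y)}\big(\omega(y)+o(1)\big).
\]
For $y>r''$ we have $|\cD\varphi(u)|\le C\,\P_u(Y_1\le r')$, because $S\ge0$ on $[0,r']$. By monotonicity this probability is largest at the first state beyond $r''$. There it is at most $e^{-cN/\eps}$ by~\eqref{eq:tilt} with $p=0$. Dividing~\eqref{eq:stat} by $\nu(0)$ proves the lemma.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:mean}.} We have to show that $K_n\coloneqq\eps\sqrt{N/(2\pi)}\,J/\nu(0)$ tends to $1$. Fix $0<\eta<\eta_0$. We first claim that every continuous $\omega\ge0$ with compact support in $(1-\eta,1)$ satisfies
\begin{equation}\label{eq:rho}
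\int\omega\,d\rho=K_n\Big(e^{O(\eta)}\int_0^1\omega(y)\,dy+o(1)\Big),
\end{equation}
with an absolute implied constant.

Choose a compact interval $\mathcal I\subset(0,\eta)$ whose interior contains $1-y$ for all $y$ in the support of $\omega$. The function $p\mapsto py+S^*(p)$ has second derivative $1+O(\eps)$, and its minimum $S(y)$ is attained at $\sigma(y)$. Laplace's method gives, uniformly on the support of $\omega$,
\[
e^{-NS(y)}\sim\sqrt{\frac N{2\pi}}\int_{\mathcal I}e^{-Npy-NS^*(p)}\,dp .
\]
Let $\nu_p(u)\coloneqq\nu(u)e^{-Npy}/\hat\nu(p)$. Then
\[
\int\omega\,d\rho=(1+o(1))\,K_n\int_{\mathcal I}e^{N\Gamma(p)}\hat\nu(p)\Big(\sum_u\nu_p(u)\,y\,\omega(y)\Big)\pi_n(dp).
\]
For a small fixed $\delta>0$, Chernoff's bound and Lemma~\ref{lem:nuhat} at $p$ and $p\pm\delta$ give $\nu_p\big(|y-\gamma(p)|>2\delta\big)\le Ce^{-N\delta^2}$. So the inner sum equals $(1-p)\,\omega(1-p)+o(1)$, uniformly on $\mathcal I$. Lemmas~\ref{lem:nuhat} and~\ref{lem:W}(b) now yield~\eqref{eq:rho}.

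We apply Lemma~\ref{lem:flux} with $r'=1-\eta/4$ and $r''=1-\eta/8$. Its last error term is $o(K_n)$, since $K_n\nu(0)\ge\eps e^{-N}$. By~\eqref{eq:rho} we have $\rho([1-\eta/2,r''])=O(K_n)$. Taking $\omega\ge0$ with $\omega\ge1$ on $[0,1-\eta/2]$ in Lemma~\ref{lem:flux} therefore gives
\[
\rho([0,r''])\le O(1+K_n)+o\big(\rho([0,r''])\big),
\]
and so $\rho([0,r''])=O(1+K_n)$. Finally, take a smooth $\omega\ge0$ with support in $(1-\eta,r')$ and integral $1$. Comparing~\eqref{eq:rho} with Lemma~\ref{lem:flux} gives
\[
K_n\big(e^{O(\eta)}+o(1)\big)=1+o(1+K_n).
\]
Since $\eta$ is arbitrary, $K_n\to1$. \qed

\paragraph{Proof of Theorem~\ref{thm:mean}.} The bounds on $W_\eps$ were shown after~\eqref{eq:W} and in Lemma~\ref{lem:W}(a). Propositions~\ref{prop:exp} and~\ref{prop:mean} give
\[
\E[T]\sim\frac1{\nu(0)}\sim\frac{\sqrt{2\pi}}{\eps\sqrt N\,J}=\frac{\sqrt{7\pi}}{2\eps^2\sqrt n\,J}.
\]
This holds along every sequence with $\eps\to0$ and $N\to\infty$. Hence there are $\eps_0,N_0>0$ such that the two sides differ by at most a factor $2$ whenever $\eps<\eps_0$ and $N\ge N_0$. Fix a rational $\eps<\eps_0$ and let $n\to\infty$ with $(1+\eps)n/2\in\mathbb N$. Then $n^{-1}\ln\E[T]\to\frac87\eps^2\min W_\eps$, and by Proposition~\ref{prop:rate} this limit is $I(\eps)$. \qed

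\end{document}
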